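\documentclass[leqno,12pt]{article}

\usepackage{amssymb,amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Z{\ensuremath{\mathbb{Z}}}
\def\Q{\ensuremath{\mathbb{Q}}}
\def\R{\ensuremath{\mathbb{R}}}
\def\P{\ensuremath{\mathbb{P}}}
\def\O{\ensuremath{\mathcal{O}}}
\def\J{\ensuremath{\mathcal{J}}}
\def\conv{\mathrm{conv}}
\def\<{\ensuremath{\langle}}
\def\>{\ensuremath{\rangle}}

\title{Normal generation of adjoint divisors on singular toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On a projective toric variety of dimension $n$ with arbitrary
singularities, the hypotheses of Fujino's freeness theorem force the
section ring of the adjoint divisor to be generated in degree one, with
exactly $\lfloor (n-1)/2 \rfloor$ exceptions. The exceptions are double
covers of $\P^n$. In particular, Payne's theorem on Fujita's very
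ampleness conjecture holds with projective normality as its conclusion,
and with the optimal bound $D\cdot C>n$ in place of $D\cdot C\geq n+1$.
\end{abstract}

\section{Introduction}

Fujita's conjectures predict how much positivity makes an adjoint
divisor basepoint free, and how much makes it very ample. One can go on
to ask how much makes the resulting embedding projectively normal. On a
singular toric variety this is a different kind of question. Very
ampleness can be tested at one vertex of a polytope at a time, while
projective normality involves the whole polytope.

Throughout, $X$ is a projective toric variety of dimension $n\geq1$ over
an algebraically closed field of any characteristic. We write $T$ for
its torus, $D_\rho$ for the $T$-invariant prime divisors, and
$K_X=-\sum D_\rho$. The toric forms of Fujita's conjectures are the
following two theorems. For the first, see \cite[Theorem 0.1]{Fujino}
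and the appendix of \cite{Payne}. The second is \cite[Theorem 1]{Payne}.

\vspace{10pt}

\noindent\textbf{Fujino's Theorem} \emph{Suppose $X\not\cong\P^n$, and
let $D,D'$ be \Q-Cartier with $K_X\leq D'\leq 0$. If $D\cdot C\geq n$
for every $T$-curve $C$, then $D+D'$ is nef, and hence basepoint free if
it is Cartier.}

\vspace{10pt}

\noindent\textbf{Payne's Theorem} \emph{If, in addition, $D+D'$ is
Cartier and $D\cdot C\geq n+1$ for every $T$-curve $C$, then $D+D'$ is
very ample.}

\vspace{10pt}

Call a Cartier divisor $L$ \emph{normally generated} if the ring
$\bigoplus_{k\geq0}H^0(X,kL)$ is generated in degree one. Our main
result says that normal generation already holds at Fujino's bound,
apart from an explicit list of cases. For $4\leq 2r\leq n+1$, let
\[
X_{n,r}\ =\ \{\,y^2=x_1x_2\cdots x_{2r}\,\}\ \subset\ \P(1^{n+1},r),
\]
where $x_1,\ldots,x_{n+1}$ have degree $1$ and $y$ has degree $r$. This
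is a toric double cover of $\P^n$. Let $H$ be the pullback of a
hyperplane.

\begin{theorem}\label{Main}
Let $D$ and $D'$ be \Q-Cartier divisors on $X$ with $K_X\leq D'\leq0$.
Suppose that $D+D'$ is Cartier and that $D\cdot C\geq n$ for every
$T$-curve $C$. Then $D+D'$ is normally generated, unless
$X\cong X_{n,r}$ for some $r$, $D'=K_X$, and $D\sim nH$. In the excluded
cases, $D+D'$ is ample but not very ample.
\end{theorem}

An ample, normally generated divisor is very ample and embeds $X$ as a
projectively normal variety. So this holds for every ample $D+D'$ in
Theorem \ref{Main} outside the excluded cases. If $X\not\cong\P^n$ and
all the numbers $D\cdot C$ exceed $n$, then $(1-\varepsilon)D+D'$ is nef
for small $\varepsilon>0$, so $D+D'$ is ample. Since $H$ has degree one
on some $T$-curve of $X_{n,r}$, we obtain the following.

\vspace{10pt}

\noindent\textbf{Corollary} \emph{Suppose $X\not\cong\P^n$. Let $D,D'$
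be \Q-Cartier, with $K_X\leq D'\leq0$ and $D+D'$ Cartier. If
$D\cdot C>n$ for every $T$-curve $C$, then $D+D'$ is very ample and the
embedding it defines is projectively normal.}

\vspace{10pt}

Thus Payne's Theorem holds with a weaker hypothesis and a stronger
conclusion. For every $n\geq3$, the varieties $X_{n,r}$ show that the
new hypothesis is optimal, even for very ampleness, and even if $X$ is
Gorenstein and $D+D'$ is assumed ample.

We deduce Theorem \ref{Main} from a statement about two divisors, which
need not both be Cartier. Let $M$ be the character lattice of $T$, and
let $v_\rho$ be the primitive generators of the rays of the fan. For a
\Q-divisor $G=\sum g_\rho D_\rho$, put
\[
h^G_\rho(u)=\<u,v_\rho\>+g_\rho,\qquad
P_G=\{u\in M_\R \mid h^G_\rho(u)\geq0 \mbox{ for all }\rho\}.
\]
If $G$ is integral, the characters $\chi^u$ with $u\in P_G\cap M$ form a
basis of $H^0(X,G)$. If $G$ is \Q-Cartier and ample, the numbers
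$G\cdot C$ are the lattice lengths of the edges of $P_G$
\cite{Laterveer}. Call an $n$-dimensional polytope a \emph{short
pyramid} if it is a pyramid whose edges at the apex all have lattice
length exactly $n$. For Weil divisors $L$ and $B$, let $\O(L)\cdot\O(B)$
be the image of $\O(L)\otimes\O(B)$ in $\O(L+B)$. When $L$ is Cartier,
this is all of $\O(L+B)$.

\begin{theorem}\label{Mult}
Let $D$ and $E$ be $T$-invariant \Q-Cartier divisors of degree at least
$n$ on every $T$-curve, such that neither $P_D$ nor $P_E$ is a short
pyramid. Let $L$ and $B$ be integral Weil divisors with
\[
D+K_X\leq L\leq D,\qquad E+K_X\leq B\leq E.
\]
If $L$ is Cartier, or if $X$ is \Q-factorial, then the multiplication
map
\[
H^0(X,L)\otimes H^0(X,B)\ \longrightarrow\ H^0(X,\O(L)\cdot\O(B))
\]
is surjective.
\end{theorem}

If one assumes neither that $L$ is Cartier nor that $X$ is \Q-factorial,
then no lower bound on the intersection numbers is enough. We give a
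counterexample at the end of Section 3.

\vspace{5pt}

To prove Theorem \ref{Mult}, we must split a lattice point $x$ as $y+z$,
with $y$ and $z$ lattice points of $P_L$ and $P_B$. Near each vertex we
construct points that have a whole zonotope of real splittings, large
enough that $y$ can be rounded to a lattice point. These zonotopes lie
in the larger polytopes $P_D$ and $P_E$, so it does not matter how small
$P_L$ and $P_B$ are. Rounding remains possible after taking convex
combinations of these configurations, even when they come from different
vertices. Brouwer's fixed point theorem then shows that the convex
combinations reach every $x$. Short pyramids are handled separately, by
commutative algebra.

\vspace{5pt}

Hypotheses on $T$-curves for toric adjoint divisors go back to Laterveer
\cite{Laterveer} and Musta\c{t}\u{a} \cite{Mustata}. Gonz\'alez and Zhu
\cite{GZ} extended Payne's Theorem by proving that $D\cdot C\geq n+k$
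implies $k$-jet ampleness of $D+D'$. For $k=1$ their bound is Payne's.
Normal generation and higher syzygies of adjoint bundles were studied by
Ein and Lazarsfeld \cite{EL} for multiples of a very ample divisor on a
smooth variety. Hering, Schenck and Smith \cite[Corollary 1.6]{HSS}
treated Gorenstein toric varieties, with $D$ a sum of sufficiently many
suitable ample Cartier divisors. Their regularity argument uses this
decomposition, which a bound on $D\cdot C$ does not provide.

The closest results under a hypothesis on curves alone are those of
Gubeladze \cite{Gubeladze} and of Haase and Hofmann \cite{HH}. They
prove that $L$ is normally generated when the edges of $P_L$ have length
at least $4n(n+1)$ and $2n(n+1)$, respectively. Together with Fujino's
Theorem, this gives the Corollary under a bound quadratic in $n$. The
idea of finding lattice points in parallelepipeds spanned by edge
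directions is taken from \cite{Gubeladze}. Theorem \ref{Main} does not
follow from any criterion that requires $P_L$ to have long edges, because
$P_{D+D'}$ can have edges of length one in every dimension. It is
natural to ask whether $D\cdot C>n+p$ implies Green's property $N_p$ for
$D+D'$. We settle only the case $p=0$.

\vspace{5pt}

\noindent\textbf{Example} We check the last assertion of Theorem
\ref{Main}. The coordinate ring of $X_{n,r}$ is the semigroup ring of
the positive orthant in the lattice generated by $\Z^{n+1}$ and the
vector $(\frac12,\ldots,\frac12,0,\ldots,0)$ with $2r$ nonzero entries.
So $X_{n,r}$ is a normal toric variety, and this ring is the section
ring of $H$. By adjunction, $K_X\sim(r-n-1)H$. Hence
$K_X+nH\sim(r-1)H$ is ample. Its sections are polynomials in the $x_i$
alone, so the morphism they define factors through the double cover and
is not an embedding.

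\section{Preliminaries}

The polytopes of ample \Q-Cartier $T$-divisors on $X$ all have the same
normal fan, and we identify their faces. We write $\sigma$ for vertices
and $\rho$ for facets. Faces are nonempty, and the whole polytope counts
as a face. Let $W_F\subset M_\R$ be the linear space parallel to a face
$F$. It is cut out by the $v_\rho$ with $\rho\supset F$.

An \emph{arrow} $e$ is an edge together with one of its endpoints,
called its source. Let $u_e\in M$ be the primitive vector along $e$
pointing away from the source. For nonnegative weights $t=(t_e)$ on the
arrows, put
\[
Z(t)\ =\ \sum_e\,[0,t_e]\,u_e .
\]
We say that $t$ is a \emph{fractional basis} of $W_F$ if it is a convex
combination of indicator vectors of sets of arrows whose vectors $u_e$
form a basis of the real vector space $W_F$. A parallelepiped spanned by
independent lattice vectors covers its span under lattice translations.
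We need the same fact for fractional bases, and we prove it in the
Appendix.

\begin{lemma}\label{cover}
If $t$ is a fractional basis of $W_F$, then every translate of $Z(t)$ by
a vector of $W_F$ contains a point of $M$.
\end{lemma}

The next lemma explains the role of short pyramids.

\begin{lemma}\label{box}
Let $P$ be an $n$-dimensional rational polytope whose edges have lattice
length at least $n$, and which is not a short pyramid. Let $p$ be a
vertex, and let $\theta_e\geq0$ be weights on the arrows from $p$ with
$\sum\theta_e\leq n$. Then $p+\sum\theta_eu_e$ lies in $P$. If it lies
on a facet not containing $p$, then $\sum\theta_e=n$ and some $\theta_e$
is zero.
\end{lemma}

Proof. The point is the convex combination
\[
\Big(1-\frac1n\sum\theta_e\Big)\,p\ +\ \sum\frac{\theta_e}{n}\,(p+nu_e)
\]
of points of $P$. If it lies on a facet $\rho$ not containing $p$, then
$\sum\theta_e=n$, and $p+nu_e\in\rho$ whenever $\theta_e>0$. Suppose all
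the $\theta_e$ are positive. Then the hyperplane of $\rho$ cuts off from
the cone $p+\sum\R_{\geq0}u_e$ exactly the convex hull of $p$ and the
points $p+nu_e$. So $P$ equals this convex hull, which is a short
pyramid. \hfill$\Box$

\vspace{5pt}

Passing from $D$ to a Cartier divisor $L$ as in Theorem \ref{Mult} moves
each vertex by a vector $w$ whose values on the adjacent facet normals
lie in $[0,1]$. The following proposition fits this displacement inside
a zonotope of total weight $n$, compatibly with a given chain of faces.
This is why the adjoint term requires no extra positivity. For a chain
of faces $c$, let $c_*$ and $c^*$ be its smallest and largest members.

\vspace{10pt}

\noindent\textbf{Proposition} \emph{Let $c$ be a chain of faces and
$\sigma$ a vertex of $c_*$. Let $w\in M_\R$ satisfy
$0\leq\<w,v_\rho\>\leq1$ for all facets $\rho$ through $\sigma$. Then
there are weights $0\leq\alpha_e\leq t_e$ on the arrows from $\sigma$
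with the following properties.}
\begin{enumerate}
\item[(a)] \emph{We have $\sum t_e=n$. For each $F\in c$, the
restriction of $t$ to the arrows in $F$ is a fractional basis of $W_F$.}
\item[(b)] \emph{We have $\alpha_e=0$ for $e\subset c_*$. For each
$F\in c$,}
\[
w\ \equiv\ \sum_{e\not\subset F}\alpha_eu_e \pmod{W_F}.
\]
\item[(c)] \emph{If $\alpha=0$, or if $\alpha_e=t_e$ for all
$e\not\subset c_*$, then every $t_e$ is positive.}
\end{enumerate}

Proof. Choose a full flag $\sigma=F_0\subset F_1\subset\cdots\subset
F_n$ that contains every member of $c$, and say $c_*=F_i$. Let $I_j$ be
the set of arrows from $\sigma$ that lie in $F_j$ but not in $F_{j-1}$.
Each $I_j$ is nonempty, and choosing one arrow from each of
$I_1,\ldots,I_j$ gives a basis of $W_{F_j}$.

The vector $w$ lies in the cone generated by the $u_e$. So we can write
\begin{equation}\label{rep}
w\ \equiv\ \sum_{e\not\subset c_*}\alpha_eu_e\pmod{W_{c_*}},
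\qquad \alpha_e\geq0 .
\end{equation}
Choose such an expression with as many positive coefficients as
possible, and put $\alpha_e=0$ for $e\subset c_*$. This gives (b).

Put $a_j=\sum_{e\in I_j}\alpha_e$. We claim that $a_j\leq1$. For
$j\leq i$ we have $a_j=0$. For $j>i$, choose a facet $\rho$ that
contains $F_{j-1}$ but not $F_j$, so that $\rho\cap F_j=F_{j-1}$. Then
$v_\rho$ vanishes on $W_{c_*}$, is nonnegative on every $u_e$, and takes
a positive integer value on $u_e$ for $e\in I_j$. Hence
$a_j\leq\<w,v_\rho\>\leq1$. Now define
\[
t_e\ =\ \alpha_e+\frac{1-a_j}{|I_j|}\qquad(e\in I_j).
\]
The weights $t_e$ sum to one on each $I_j$. Their restriction to $F_j$
is therefore the expected indicator vector of a basis obtained by
choosing one arrow from each of $I_1,\ldots,I_j$, independently and with
probabilities $t_e$. This gives (a).

If $\alpha=0$, then clearly every $t_e$ is positive. Suppose instead
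that $\alpha_e=t_e$ for all $e\not\subset c_*$. Then $a_j=1$ for all
$j>i$, so the vectors with positive coefficient in (\ref{rep}) span
$M_\R/W_{c_*}$. The image of $w$ is thus in the interior of the cone
generated by the images of the $u_e$. It stays in that cone when we
subtract a small positive multiple of $\sum_{e\not\subset c_*}u_e$, so
there is an expression (\ref{rep}) with all coefficients positive. By
the choice of $\alpha$, we have $t_e=\alpha_e>0$ for all
$e\not\subset c_*$. The remaining $t_e$ are positive because $a_j=0$ for
$j\leq i$. \hfill$\Box$

\vspace{5pt}

Finally, we record a standard form of Brouwer's theorem.

\begin{lemma}\label{Brouwer}
Let $P\subset M_\R$ be an $n$-dimensional polytope with inner facet
normals $v_\rho$, let $f\colon P\to M_\R$ be continuous, and let
$x\in M_\R$. Suppose that $\<f(b),v_\rho\>\leq\<x,v_\rho\>$ whenever $b$
lies on the facet $\rho$. Then $x\in f(P)$.
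\end{lemma}

Proof. Identify $M_\R$ with its dual by an inner product, and let $\pi$
be the nearest point retraction onto $P$. The map
$b\mapsto\pi(b+x-f(b))$ has a fixed point $b\in P$. There $x-f(b)$ is an
outer normal vector, so $f(b)-x=\sum\lambda_\rho v_\rho$, where
$\lambda_\rho\geq0$ and $\rho$ runs over the facets through $b$. Hence
$|f(b)-x|^2=\sum\lambda_\rho\<f(b)-x,v_\rho\>\leq0$. \hfill$\Box$

\section{Proof of Theorem 2}

Let $p_\sigma$ and $r_\sigma$ be the vertices of $P_D$ and $P_E$. The
space $H^0(X,\O(L)\cdot\O(B))$ is spanned by characters. Fix one of
them, $\chi^x$. For each vertex $\sigma$ there is a \emph{local
splitting} $x=y'+z'$, with $y',z'\in M$ and
\[
h^L_\rho(y')\geq0,\quad h^B_\rho(z')\geq0
\qquad\mbox{for all }\rho\ni\sigma .
\]
In particular $x\in P_{L+B}$. We must find a single splitting that
satisfies these inequalities for all $\rho$.

We treat the two cases of the theorem together. In the \emph{Cartier
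case}, let $q_\sigma\in M$ be the point with $h^L_\rho(q_\sigma)=0$ for
all $\rho\ni\sigma$, and put $w_\sigma=q_\sigma-p_\sigma$. For
$\rho\ni\sigma$, the number $\<w_\sigma,v_\rho\>$ is the coefficient of
$D_\rho$ in $D-L$, so it lies in $[0,1]$. In the \emph{\Q-factorial
case}, put $w_\sigma=0$.

\vspace{5pt}

\emph{Step {\rm 1:} Writing $x$ as a convex combination.} Consider pairs
$i=(c,\sigma)$, where $c$ is a nonempty chain of faces and $\sigma$ is a
vertex of $c_*$. For each pair, apply the Proposition to $w_\sigma$ to
get weights $\alpha^i$ and $t^i$, extended by zero to arrows with other
sources. In the \Q-factorial case $\alpha^i=0$, by the inequality
$a_j\leq\<w,v_\rho\>$ in the proof of the Proposition. Put
\[
s^i_e=\left\{\begin{array}{ll} t^i_e & \mbox{if } e\subset c^*,\\
\alpha^i_e & \mbox{otherwise,}\end{array}\right.
\qquad\qquad
x_i\ =\ p_\sigma+r_\sigma+\sum_e s^i_eu_e .
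\]
Let $x_c$ be the average of the points $x_{(c,\sigma)}$ over all
vertices $\sigma$ of $c_*$.

The vertices of the second barycentric subdivision of $P_D$ correspond
to the chains $c$, and its simplices correspond to nested sequences
$c_0\subset\cdots\subset c_k$ of chains. The vertex $c$ lies on a facet
$\rho$ exactly when $c^*\subset\rho$. Let $f\colon P_D\to M_\R$ be the
map that sends each vertex $c$ to $x_c$ and is affine on simplices.

If $c^*\subset\rho$, then property (b), with $F=c^*$, gives
\[
\<x_{(c,\sigma)},v_\rho\>\ =\ \<p_\sigma+w_\sigma+r_\sigma,v_\rho\>.
\]
This is minus the coefficient of $D_\rho$ in $L+E$ in the Cartier case,
and in $D+E$ in the \Q-factorial case. Both divisors are at least $L+B$,
and $x\in P_{L+B}$, so this number is at most $\<x,v_\rho\>$. By Lemma
\ref{Brouwer}, $x=f(b)$ for some $b$.

Let $c_0\subset\cdots\subset c_k$ be the simplex with $b$ in its
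relative interior, and let $F$ be the smallest face in $c_0$. We have
obtained a convex combination
\[
x\ =\ \sum_i\mu_ix_i,\qquad \mu_i>0,
\]
with two properties:
\begin{enumerate}
\item[(i)] each pair $i=(c,\sigma)$ that occurs has $F\in c$ and
$\sigma\in F$;
\item[(ii)] each vertex $\sigma$ of $F$ occurs in a pair $(c,\sigma)$
with $c_*=F$.
\end{enumerate}
From now on, $i=(c,\sigma)$ ranges over the pairs that occur.

\vspace{5pt}

\emph{Step {\rm 2:} Splitting transversally to $F$.} We claim that there
are a local splitting $x=y'+z'$ at a vertex of $F$, and numbers
$0\leq\beta^i_e\leq s^i_e$ for $e\not\subset F$, such that
\begin{equation}\label{trans}
\bar y\ :=\ \sum_i\mu_i\Big(p_\sigma+\sum_{e\not\subset F}\beta^i_eu_e\Big)
\ \in\ y'+W_F .
\end{equation}

In the Cartier case, take $y'=q_\tau$ for any vertex $\tau$ of $F$, and
take $\beta^i=\alpha^i$. Since $x\in P_{L+B}$, this is a local splitting
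at $\tau$. By (b), the term in parentheses is congruent to $q_\sigma$
modulo $W_F$. Also $q_\sigma\equiv q_\tau$, since $h^L_\rho$ vanishes at
both points for all $\rho\supset F$. This gives (\ref{trans}).

In the \Q-factorial case, take any local splitting at a vertex of $F$.
For $\rho\supset F$, the numbers $h^D_\rho(y')$ and $h^E_\rho(z')$ are
nonnegative and have sum $h^{D+E}_\rho(x)$. Choose
$\lambda_\rho\in[0,1]$ with
$h^D_\rho(y')=\lambda_\rho h^{D+E}_\rho(x)$. The polytope is simple, so
an arrow $e\not\subset F$ with source in $F$ lies in all but one of the
facets containing $F$. Call that facet $\rho(e)$, and put
$\beta^i_e=\lambda_{\rho(e)}s^i_e$. For $\rho\supset F$ we then have
\[
h^D_\rho(\bar y)\ =\ \lambda_\rho\sum_i\mu_i\sum_e s^i_e\<u_e,v_\rho\>
\ =\ \lambda_\rho h^{D+E}_\rho(x)\ =\ h^D_\rho(y'),
\]
which gives (\ref{trans}).

\vspace{5pt}

\emph{Step {\rm 3:} Rounding along $F$.} By (i) and (a), the restriction
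of $\sum\mu_it^i$ to the arrows in $F$ is a fractional basis of $W_F$.
By (\ref{trans}) and Lemma \ref{cover}, there are $\gamma_e\in[0,1]$
such that
\[
y\ =\ \bar y+\sum_{e\subset F}\gamma_e\Big(\sum_i\mu_it^i_e\Big)u_e
\]
is a lattice point. Put $z=x-y$. Since $s^i_e=t^i_e$ for $e\subset F$,
we have $y=\sum\mu_iy_i$ and $z=\sum\mu_iz_i$, where
\begin{eqnarray*}
y_i&=&p_\sigma+\sum_{e\subset F}\gamma_et^i_eu_e
+\sum_{e\not\subset F}\beta^i_eu_e,\\
z_i&=&r_\sigma+\sum_{e\subset F}(1-\gamma_e)t^i_eu_e
+\sum_{e\not\subset F}(s^i_e-\beta^i_e)u_e .
\end{eqnarray*}
In both expressions the coefficient of $u_e$ lies in $[0,t^i_e]$, and
$\sum_e t^i_e=n$. So $y_i\in P_D$ and $z_i\in P_E$, by Lemma \ref{box}.

\vspace{5pt}

\emph{Step {\rm 4:} The points $y$ and $z$ lie in $P_L$ and $P_B$.} If
$\rho\supset F$, then $h^L_\rho(y)=h^L_\rho(y')\geq0$ and
$h^B_\rho(z)=h^B_\rho(z')\geq0$, because $y-y'=z'-z$ is in $W_F$.

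Now let $\rho\not\supset F$. By (ii), some pair $i=(c,\sigma)$ has
$c_*=F$ and $\sigma\notin\rho$. Suppose that $h^D_\rho(y_i)=0$ or
$h^E_\rho(z_i)=0$. By Lemma \ref{box}, the coefficients of the point in
question sum to $n$, so they are equal to the $t^i_e$. By the same
lemma, $t^i_e=0$ for some arrow $e$ from $\sigma$. In the \Q-factorial
case this contradicts (c), since $\alpha^i=0$. In the Cartier case,
equality of the coefficients for $y_i$ gives $\alpha^i_e=t^i_e$ for all
$e\not\subset F$. For $z_i$ it gives $s^i_e-\alpha^i_e=t^i_e$ for all
$e\not\subset F$, and hence $\alpha^i=0$. Either way (c) is
contradicted.

Since $\mu_i>0$, it follows that $h^D_\rho(y)>0$ and $h^E_\rho(z)>0$.
Therefore
\[
h^L_\rho(y)\geq h^D_\rho(y)-1>-1,\qquad
h^B_\rho(z)\geq h^E_\rho(z)-1>-1.
\]
The left sides are integers, so they are nonnegative. Thus
$\chi^x=\chi^y\chi^z$ is in the image of the multiplication map.
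\hfill$\Box$

\vspace{10pt}

Remark. For Weil divisors on a variety that is not \Q-factorial, the
conclusion can fail however large the intersection numbers are. Let
$\ell\geq5$ be an integer and put $g=2\ell+1$. In $\R^3$, let $I$ be the
segment from $0$ to $(0,0,\ell)$, and let
\[
\Theta=\conv\{(0,0,0),\,(1,1,0),\,(1,0,g),\,(0,1,g)\}.
\]
Let $X$ and $D$ be defined by the four-dimensional polytope
\[
P_D=\{(s;u)\mid \tfrac12\leq s\leq\ell+\tfrac12,\ u\in(2s-1)\Theta+I\}.
\]
Its bottom face is $I$, its top face is $2\ell\Theta+I$, and its other
edges are given by the vectors $\ell(1;2\theta)$, for vertices $\theta$
of $\Theta$. So all edges have lattice length at least $\ell$. Take
$E=D$, $L=B=\lfloor D\rfloor$, and $x=(2;1,1,g)$. Then
\[
x\ =\ (1;0,0,0)+(1;1,1,g)\ =\ (1;1,0,g)+(1;0,1,0)
\]
are local splittings at the two bottom vertices. Each top vertex is
joined to a bottom vertex by an edge, and every facet through it other
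than the top facet contains that edge. So one of the two splittings
works there as well, and $\chi^x$ is a section of $\O(L)\cdot\O(B)$. But
if two lattice points of $P_D$ have sum $(2;1,1,k)$, then both have
$s=1$, and $k$ lies in $[0,2\ell]$ or in $[2g,2g+2\ell]$. So $\chi^x$ is
not in the image of the multiplication map.

\section{Proof of Theorem 1}

Put $L=D+D'$. After adding a principal divisor to $D$, we may assume
that $L$, and hence $D$, is $T$-invariant. Every Cartier divisor on
$\P^n$ is normally generated, so assume $X\not\cong\P^n$. Then $L$ is
nef, by Fujino's Theorem.

\vspace{5pt}

\emph{Case {\rm 1:} $P_D$ is not a short pyramid.} For $k\geq1$, put
$B=kL$ and $E=D+(k-1)L$. Each edge of $P_E$ is at least as long as the
corresponding edge of $P_D$, so $P_E$ is not a short pyramid either. By
Theorem \ref{Mult}, the map
$H^0(X,L)\otimes H^0(X,kL)\to H^0(X,(k+1)L)$ is surjective. Hence $L$ is
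normally generated.

\vspace{5pt}

\emph{Case {\rm 2:} $P_D$ is a short pyramid.} Here $P_D$ is a translate
of $n\Delta$, where $\Delta$ is a lattice pyramid whose edges at the
apex have length one. Let $H$ be the ample Cartier divisor with polytope
$\Delta$, so that $D\sim_\Q nH$. Only one facet misses the apex, so the
Picard group has rank one and $L\sim_\Q mH$ for some $m\geq0$.
Intersecting with a $T$-curve through the apex shows that $m$ is an
integer. Since the Picard group is torsion free, $L\sim mH$. We may
assume $m\geq1$.

Let $S=\bigoplus_{j\geq0}H^0(X,jH)$. We must decide when
$S_{km}=(S_m)^k$ for all $k\geq2$. By theorems of Hochster, Danilov and
Stanley \cite[Theorem 6.3.5]{BH}, $S$ is Cohen--Macaulay with canonical
module $\bigoplus_{j>0}H^0(X,K_X+jH)$. Since $H$ is ample and basepoint
free, $n+1$ general elements of $S_1$ generate a polynomial ring $A$
over which $S$ is finite, and hence free. Homogeneous lifts of a basis
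of $\bar S=S/A_+S$ form a basis of $S$ over $A$. By graded duality, the
top degree of $\bar S$ is $n+1-j_0$, where $j_0$ is the least $j$ with
$H^0(X,K_X+jH)\neq0$.

Choose an effective divisor $N\sim K_X+j_0H$. Since
$D'\sim_\Q(m-n)H$, we have
\[
N+(D'-K_X)\ \sim_\Q\ (j_0+m-n)H .
\]
Both terms on the left are effective. Intersecting with $H^{n-1}$ shows
that $j_0\geq n-m$, and that equality forces $N=0$ and $D'=K_X$. In
particular, the top degree of $\bar S$ is at most $m+1$. If it is at
most $m$, then $S_{km}=A_{(k-1)m}S_m\subset(S_m)^k$, and we are done.

Suppose the top degree is $m+1$. Then $D'=K_X\sim(m-n)H$ and
$D\sim nH$. The canonical module of $S$ is free, so $\bar S$ is
Gorenstein. Thus $\bar S_{m+1}$ is one-dimensional, and the pairings
$\bar S_i\times\bar S_{m+1-i}\to\bar S_{m+1}$ are perfect. If
$\bar S_i\neq0$ for some $1\leq i\leq m$, then the basis element of
degree $m+1$ can be chosen to be a product $\xi\xi'$, with $\xi\in S_i$
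and $\xi'\in S_{m+1-i}$. For $k\geq2$ this gives
\[
S_{km}\ =\ A_{(k-1)m}S_m+A_{(k-2)m}\,(A_{m-i}\xi)\,(A_{i-1}\xi')
\ \subset\ (S_m)^k,
\]
and again $L$ is normally generated.

In the remaining case $S$ has a basis of two elements over $A$, of
degrees $0$ and $r=m+1\geq2$. Then $S_1=A_1$ has dimension $n+1$. So
$\Delta$ is a simplex, and $A$ is generated by the monomials
$x_1,\ldots,x_{n+1}$ of its vertices. The vertices, placed at height
one, generate a sublattice of index two in $M\oplus\Z$. The nonzero
lattice point in their half-open parallelepiped is therefore half the
sum of some of them. It has height $r$, so it involves $2r$ vertices. If
$y$ is its monomial, then after renumbering
\[
S\ =\ A[y]/(y^2-x_1\cdots x_{2r}).
\]
So $X\cong X_{n,r}$, and we are in one of the excluded cases. These were
treated in the Example. \hfill$\Box$

\section{Appendix: Proof of Lemma 1}

Covering radii of lattice zonotopes with equal weights and generators in
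general position are studied in \cite{HM} and \cite[\S4.4]{ABD}. To
handle arbitrary fractional bases, we use the standard method of
producing an adjoint section from an isolated zero of a multiplier
ideal; see \cite[Section 10.4]{PAG}. Lemma \ref{cover} concerns only
lattices, so we may work over $\mathbb C$ whatever the ground field of
$X$.

For an effective \Q-divisor $\Gamma$ on a smooth complex variety $Y$ of
dimension $d$, we use three facts about the multiplier ideal
$\J(\Gamma)$.
\begin{enumerate}
\item[(J1)] If $\Gamma$ has multiplicity at least $d$ at a point, then
$\J(\Gamma)$ is nontrivial there \cite[Proposition 9.3.2]{PAG}.
\item[(J2)] If $\Theta$ is a general member of a basepoint free linear
system and $0\leq\lambda<1$, then
$\J(\Gamma+\lambda\Theta)=\J(\Gamma)$ \cite[Example 9.2.29]{PAG}.
\item[(J3)] If $Y$ is projective, $N$ is an integral divisor, and
$N-\Gamma$ is ample, then $H^1(Y,\O(K_Y+N)\otimes\J(\Gamma))=0$. This is
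Nadel's vanishing theorem \cite[Theorem 9.4.8]{PAG}.
\end{enumerate}

\noindent\textbf{Proof of Lemma 1.} Replace $M$ by $M\cap W_F$, and keep
only the arrows with $u_e\in W_F$. We may assume that the rank $d$ of
$M$ is positive. Choose a smooth projective toric variety $Y$ with
character lattice $M$ whose fan refines the normal fans of all the
segments $[0,u_e]$. Let $G_e$ be the nef invariant divisor with polytope
$[0,u_e]$, and let $V$ be a very ample invariant divisor. Since $M$ is
discrete and the polytopes are compact, it suffices to find a lattice
point in
\[
a+Z(t)+\varepsilon P_V
\]
when $a$, $\varepsilon>0$, and the fractional basis $t$ are rational.
This is the polytope of an invariant \Q-divisor
$G\sim_\Q\sum t_eG_e+\varepsilon V$.

Let $o$ be the identity of the torus of $Y$, and let $\Gamma_e\in|G_e|$
be the divisor of the section $1-\chi^{u_e}$. When the $u_e$ run through
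a basis of $M_\R$, the corresponding $\Gamma_e$ are smooth and meet
transversally at $o$, so their sum is log canonical near $o$. Log
discrepancies are affine functions of the coefficients. Hence the convex
combination $\Gamma=\sum t_e\Gamma_e$ is log canonical on a neighborhood
$U$ of $o$ in the torus. Its multiplicity at $o$ is $\sum t_e=d$.

Choose a rational number $\eta$ with $0<d\eta<\min\{1,\varepsilon\}$,
and a general member $\Theta$ of $|V|$ through $o$. Put
\[
\Gamma'\ =\ (1-\eta)\Gamma+d\eta\,\Theta+(\lceil G\rceil-G).
\]
The last term is supported outside the torus. The multiplicity of
$\Gamma'$ at $o$ is at least $d$, so $\J(\Gamma')$ is nontrivial at $o$
by (J1). On $U$, the ideal $\J((1-\eta)\Gamma)$ is trivial, because
$\Gamma$ is log canonical there. The members of $|V|$ through $o$ have
no other base point, so $\J(\Gamma')$ is trivial on $U\setminus\{o\}$ by
(J2). Thus $o$ is an isolated point of the scheme defined by
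$\J(\Gamma')$.

The divisor
\[
\lceil G\rceil-\Gamma'\ \sim_\Q\ \eta\sum t_eG_e+(\varepsilon-d\eta)V
\]
is ample. By (J3), every section of $K_Y+\lceil G\rceil$ on that scheme
extends to $Y$. Since the scheme has an isolated point,
$H^0(Y,K_Y+\lceil G\rceil)\neq0$. Finally, $K_Y+\lceil G\rceil\leq G$,
so $P_G$ contains a lattice point. \hfill$\Box$

\end{document}
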